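\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[centering]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theor]{Definition}
\newtheorem{rmk}[theor]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\HL}{\mathrm{HL}(S,\VV^\otimes)}
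\newcommand{\pos}{\mathrm{pos}}
\newcommand{\fpos}{\textnormal{f-pos}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\ssc}{\mathrm{sc}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\codim}{codim}

\begin{document}

\title[When is the Hodge locus algebraic?]{When is the Hodge locus of positive period dimension algebraic?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baldi, Klingler and Ullmo proved that the Hodge locus factorwise of positive period dimension of a polarizable $\ZZ$-variation of Hodge structures is algebraic when the level is at least $3$. We determine all the variations, of any level and with any monodromy group, for which this locus is algebraic. The criterion compares the period dimension of each simple factor with a threshold, and there is one further inequality for each pair of isomorphic Shimura factors. We compute the threshold for all classical and exceptional groups and all their rational forms. It is infinite for several families of level $2$. In level $1$ it is the least codimension of a special subvariety of the corresponding Shimura variety.
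\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Motivation and main result}

\subsection{The Hodge locus of positive period dimension}
Let $\VV$ be a polarizable variation of $\ZZ$-Hodge structures ($\ZZ$VHS) on a smooth irreducible complex quasi-projective variety $S$. Its Hodge locus $\HL$ is the set of points where the Mumford--Tate group is smaller than the generic one. By Cattani, Deligne and Kaplan \cite{CDK}, it is a countable union of algebraic subvarieties, the strict special subvarieties.

We assume that the algebraic monodromy group $\HH$ is non-trivial, as otherwise the Hodge locus is empty. Write $\HH^\ad=\prod_i\G_i$ as a product of $\QQ$-simple groups. After a finite \'etale cover of $S$, each factor has a connected Hodge datum $(\G_i,D_i)$ and a period map $\Phi_i\colon S^\an\to\Gamma_i\backslash D_i$. Put
\[
d_i=\dim\Phi_i(S^\an),\qquad d_{ij}=\dim(\Phi_i,\Phi_j)(S^\an).
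\]
An irreducible subvariety is \emph{factorwise of positive period dimension} if no $\Phi_i$ is constant on it. The union of the strict special subvarieties with this property is written $\HL_\fpos$, or $\HL_\pos$ if there is only one factor. The \emph{level} of $(\G_i,D_i)$ is the largest $k$ for which the Lie algebra of $\G_i$ has a component of Hodge type $(k,-k)$.

Klingler and Otwinowska \cite{KO} showed that $\HL_\fpos$ is algebraic or Zariski dense. The main result of \cite{BKU} is a sufficient condition for the first alternative.

\begin{theor}[{\cite[Theorem 1.5]{BKU}}]\label{bku}
If every $(\G_i,D_i)$ has level at least $3$, then $\HL_\fpos$ is a finite union of special subvarieties.
\end{theor}

\subsection{A necessary and sufficient condition}
In levels $1$ and $2$ both alternatives occur. We decide between them in all cases. The answer involves a number $c(\G_i,D_i)\in\ZZ_{>0}\cup\{\infty\}$, given by the formulas of Section~\ref{threshold}.

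\begin{theor}\label{main}
For any polarizable $\ZZ$VHS $\VV$ on $S$, the following are equivalent.
\begin{itemize}
\item[(a)] $\HL_\fpos$ is a finite union of special subvarieties.
\item[(b)] $\HL_\fpos$ is not dense in $S^\an$ for the analytic topology.
\item[(c)] The following two conditions hold:
\begin{itemize}
\item[(A)] $d_i\le c(\G_i,D_i)$ for every $i$;
\item[(B)] $d_{ij}\le\dim D_i$ whenever $i\ne j$ and the data $(\G_i,D_i)$ and $(\G_j,D_j)$ are isomorphic and of level $1$.
\end{itemize}
\end{itemize}
\end{theor}

In level at least $3$ we have $c=\infty$, so Theorem~\ref{bku} is a special case.

\subsection{The threshold}\label{threshold}
Let $(\G,D)$ be one of the $(\G_i,D_i)$. Then $\G=\Res_{F/\QQ}G$, with $F$ totally real and $G$ absolutely simple and adjoint. For each real place $v$, a point of $D$ defines a grading $\fg_v\otimes\CC=\bigoplus_k\fg_v^k$ of the real factor $\fg_v$, where $\fg^k_v$ has Hodge type $(k,-k)$. We call $v$ \emph{active} if this grading is non-trivial. The level of $v$ is the largest $k$ with $\fg_v^k\neq0$. A place of level $2$ is \emph{of contact type} if its grading is defined by the coroot of the highest root.

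Let $r$ be the number of active places, $r_1$ the number of places of level $1$, and $r_2$ the number of places of contact type. Sums over $v$ run over the active places. The \emph{Hodge numbers} at $v$ of a representation are the dimensions of the successive eigenspaces of the grading element.

If the level is at least $3$, set $c(\G,D)=\infty$. Otherwise define $c_0$ by the \emph{first} of the following four cases that applies.

\medskip\noindent
\textbf{(O)} \emph{$G$ is the adjoint group of a quadratic form over $F$.} The standard representation has Hodge numbers $(p_v,q_v,p_v)$, and $c_0=\sum_vp_v$.

\medskip\noindent
\textbf{(U)} \emph{$G$ has type $A_{N-1}$, $N\ge3$.} Then $G$ comes from a hermitian space over a division algebra $\Delta$, whose degree $m$ over its centre divides $N$. The standard representation has Hodge numbers $(a_v,b_v)$ or $(a_v',b_v,a_v'')$. In the second case put $a_v=a_v'+a_v''$. For a partition $\lambda=(N_1,\dots,N_t)$ of $N$, set
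\[
\kappa_v(\lambda)=\min\Big\{a_vb_v-\sum_j\alpha_j\beta_j\ :\ \alpha_j,\beta_j\in\ZZ_{\ge0},\ \alpha_j+\beta_j=N_j,\ \sum_j\alpha_j=a_v\Big\}.
\]
At a place of level $2$ only one $\alpha_j$ is allowed to be non-zero, and $\min\emptyset=\infty$. Let $\ell$ be the least prime factor of $N$. Then
\[
c_0=\sum_v\kappa_v(\lambda_0),\qquad
\lambda_0=\begin{cases}(m,N-m)&\text{if }m<N,\\ (N/\ell,\dots,N/\ell)&\text{if }m=N.\end{cases}
\]
There is one exception: if $(N,m)=(6,2)$ and the Hodge numbers at each active place are $(3,3)$ or $(1,4,1)$, then $c_0=3r_1+4r_2$.

For $m=1$, the contribution of $v$ is simply $\min(a_v,b_v)$ in level $1$ and $a_v$ in level $2$.

\medskip\noindent
\textbf{(Q)} \emph{$G$ has type $C_n$, $n\ge3$, or non-trialitarian type $D_n$, $n\ge4$.} Then $G$ comes from a hermitian or skew-hermitian space of rank $n$ over a quaternion algebra. A place contributes $2p$ if the standard representation has Hodge numbers $(p,2n-2p,p)$, it contributes $n-1$ if they are $(n,n)$, and $\infty$ otherwise. The number $c_0$ is the sum of the contributions. For $D_4$ we take the least of these sums over the $8$-dimensional irreducible representations whose highest weight is defined over $F$.

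\medskip\noindent
\textbf{(E)} \emph{$G$ is exceptional or trialitarian.} If $r_1+r_2<r$, then $c_0=\infty$. Otherwise $c_0$ is given by the table below, in which $(*)$ means that $G$ is quasi-split at every finite place.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|l}
G&c_0\\\hline
G_2,\ F_4,\ E_8&2r,\ 4r,\ 24r\text{ respectively}\\
E_7&11r_1+12r_2\\
E_6\text{ with }(*)&6r\text{ if }r_1=0;\quad 6r_1+8r_2\text{ otherwise}\\
E_6\text{ without }(*)&8r\text{ if }r_2=0;\quad\infty\text{ otherwise}\\
\text{trialitarian }D_4&4r\text{ if }r_2=0,\text{ or if }r_1=0\text{ and }(*)\text{ holds};\quad\infty\text{ otherwise}
\end{array}
\]

\medskip
In level $2$ we set $c(\G,D)=c_0$. In level $1$ there is one more term, familiar from modular curves on Hilbert modular surfaces. Say that $(\G,D)$ \emph{descends} to a subfield $F'\subsetneq F$ if $G$ has an $F'$-form $G'$ such that some point of $D$ factors through $\Res_{F'/\QQ}G'$. Then $c(\G,D)$ is the minimum of $c_0$ and of the numbers
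\[
\Big(1-\frac1{[F:F']}\Big)\dim D,
\]
where $F'$ runs over the subfields to which $(\G,D)$ descends.

\section{Consequences and related work}

\subsection{The simple case}
Question 2.9 of \cite{BKU} asks for a combinatorial criterion for the absence of typical special subvarieties. The threshold provides one.

\begin{cor}\label{tri}
Suppose that the adjoint generic Mumford--Tate group $\G$ of $\VV$ is simple. Let $d>0$ be the period dimension and $c=c(\G,D)$.
\begin{itemize}
\item[(a)] If $d<c$, every strict special subvariety is atypical, and $\HL_\pos$ is algebraic.
\item[(b)] If $d=c$, then $\HL_\pos$ is algebraic and $\HL$ is analytically dense.
\item[(c)] If $d>c$, then $\HL_\pos$ is analytically dense.
\end{itemize}
\end{cor}

\begin{rmk}
The Zilber--Pink conjecture \cite[Conjecture 2.5]{BKU} predicts that in case (a) the whole Hodge locus is algebraic. We do not prove this, even in level at least $3$: we have no finiteness result for special subvarieties of period dimension zero.
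\end{rmk}

\subsection{Level two}
For several data of level $2$, the conclusion of Theorem~\ref{bku} holds whatever the period dimension.

\begin{cor}\label{two}
Suppose that each $(\G_i,D_i)$ either has level at least $3$, or has level $2$ and satisfies one of the following:
\begin{itemize}
\item[(i)] $G$ has type $G_2$ or is trialitarian;
\item[(ii)] $G$ is exceptional and has a place of level $2$ which is not of contact type;
\item[(iii)] $G$ has type $E_6$ and fails to be quasi-split at some finite place;
\item[(iv)] $G$ has type $D_n$, $n\ge5$, with Hodge numbers $(1,n-1,n-1,1)$ at some place;
\item[(v)] $G$ has type $A_{N-1}$ and $m=N$ is prime.
\end{itemize}
Then $\HL_\fpos$ is a finite union of special subvarieties.
\end{cor}

Here is a geometric series of examples which crosses the threshold.

\begin{cor}\label{planes}
Let $S$ be the space of smooth ternary forms $f$ of degree $5t$, and let $\VV$ be the primitive cohomology of the cyclic planes $y^5=f$. Then $\HL_\pos$ is analytically dense for $1\le t\le8$ and algebraic for $t\ge9$.
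\end{cor}

\subsection{Related work}
Sufficient conditions for density go back to Green and to Chai \cite{Chai}. Eterovi\'c--Scanlon \cite{ES} and Khelifa--Urbanik \cite{KU} showed, using Ax--Schanuel, that a Hodge subdatum produces a dense Hodge locus as soon as the dimension counts allow it. For simple $\G$, \cite[Theorem 1.9]{KU} and the geometric Zilber--Pink theorem \cite[Theorem 3.1]{BKU} together say that $\HL_\pos$ is algebraic if and only if no strict subdatum has codimension less than $d$. They leave open the question of which subdata exist. Khelifa has studied the resulting bounds on period dimensions \cite{Kh1} and the mixed case \cite{Kh2}.

The value $c=g-1$ for $\mathcal A_g$, $g\geq 2$, appears in \cite[Remark 3.15]{BKU}, and the orthogonal groups of weight two over $\QQ$ are discussed in \cite[Remark 7.7]{BKU}. For general data of level $2$, \cite[Proposition 3.4 and Theorem 3.7]{BKU} constrain the typical subvarieties and treat the atypical ones.

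Our main contribution is the computation of the threshold for all data, together with the reduction of the general case to (A) and (B). The transcendental arguments of Section~\ref{sec:red} follow \cite{BKU,ES,KU}. The local-global method of Section~\ref{sec:con} is classical; compare \cite{PrR}.

\subsection{Outline of the paper}
Section~\ref{sec:pre} contains preliminaries and states the group-theoretic result, Theorem~\ref{group}. Section~\ref{sec:red} deduces Theorem~\ref{main} from it. Its two halves are proved in Sections~\ref{sec:low} and~\ref{sec:con}. Section~\ref{sec:cor} proves the corollaries.

\section{Preliminaries}\label{sec:pre}

\subsection{The adjoint variation}
We use the standard facts collected in \cite[Section 4]{BKU}. In particular, the algebraic monodromy group of an irreducible subvariety is normal in its generic Mumford--Tate group \cite{An}. It projects trivially to $\G_i$ if and only if $\Phi_i$ is constant on the subvariety. Weakly special subvarieties are those which are maximal for their algebraic monodromy group.

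The Lie algebras of the $\G_i$ form a $\ZZ$VHS $\VV^\ad$, whose algebraic monodromy group and generic Mumford--Tate group are both $\HH^\ad$.

\begin{lem}\label{adj}
Let $Z\subset S$ be factorwise of positive period dimension. If $Z$ is Hodge generic for $\VV^\ad$, then its algebraic monodromy group is $\HH$ and $Z$ is Hodge generic for $\VV$.
\end{lem}

\begin{proof}
The image in $\HH^\ad$ of the monodromy group of $Z$ is normal and projects non-trivially to each factor. This proves the first claim. A Hodge tensor at a very general point of $Z$ is therefore fixed by $\HH$. By the theorem of the fixed part it is a Hodge tensor everywhere.
\end{proof}

So $\VV$ and $\VV^\ad$ have the same locus $\HL_\fpos$, and for Theorem~\ref{main} we may assume $\VV=\VV^\ad$.

At an active place $v$ we have $\fg_v^{-1}\ne0$. Otherwise the Hodge decomposition of $\fg_v$ would be flat, which is impossible because the monodromy acts irreducibly. Let $\fg_v^\odd$ be the real subspace of odd degree. The non-zero subspace $\fg_v^\odd+[\fg_v^\odd,\fg_v^\odd]$ is an ideal, so
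\begin{equation}\label{gen}
\fg_v=\fg_v^\odd+[\fg_v^\odd,\fg_v^\odd].
\end{equation}

\subsection{Transverse subdata}
Let $(\G,D)$ be a product of some of the $(\G_i,D_i)$. By a \emph{subdatum} $(\MM,D_M)$ we mean a connected $\QQ$-subgroup $\MM\subset\G$ through which some $x\in D$ factors, together with the orbit $D_M=\MM(\RR)^+x$. It is \emph{strict} if $\MM\neq\G$, and its codimension is that of $D_M$ in $D$. The group $\MM$ is reductive. The orbit $D_M$ is the Mumford--Tate domain of its very general point. Up to the action of $\G(\RR)^+$ there are finitely many such subdomains \cite[\S4.4]{KU}.

\begin{defi}
A strict subdatum is \emph{transverse} if, at some $x\in D_M$, there is an abelian subalgebra $\fa\subset\fg^{-1}$ with $\fa+\fm^{<0}=\fg^{<0}$.
\end{defi}

As $\fm$ is stable under complex conjugation, a transverse subdatum satisfies
\begin{equation}\label{high}
\fg^k\subset\fm_\CC\qquad\text{for }|k|\ge2.
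\end{equation}

\begin{theor}\label{group}
Let $(\G,D)$ be one of the $(\G_i,D_i)$.
\begin{itemize}
\item[(a)] Every transverse subdatum has codimension at least $c(\G,D)$.
\item[(b)] If $c(\G,D)$ is finite, there is a strict subdatum of codimension $c(\G,D)$.
\end{itemize}
\end{theor}

In level $1$ every strict subdatum is transverse, since $\fg^{-1}$ is abelian. So $c(\G,D)$ is then the least codimension of a strict special subvariety of the Shimura variety.

\subsection{Results used}
We need the following case of the Ax--Schanuel theorem.

\begin{theor}[Bakker--Tsimerman \cite{BT}]\label{as}
Consider a polarizable $\ZZ$VHS on a smooth irreducible variety $Y$. Let $\varphi$ be a local lift of its period map to the domain of its algebraic monodromy group, and let $W$ be an irreducible algebraic subvariety of the compact dual. An irreducible component $U$ of $\varphi^{-1}(W)$ with $\codim_YU<\codim W$ lies in a strict weakly special subvariety of $Y$.
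\end{theor}

At places of level $1$ we use the classification of holomorphic totally geodesic embeddings of bounded symmetric domains. See also \cite{BO} for the minimal codimensions.

\begin{theor}[Satake \cite{Sa}, Ihara \cite{Ih}]\label{ihara}
Let $v$ have level $1$ and let $\fm\subsetneq\fg_v$ be a subalgebra which is a Hodge substructure. Let $\fm^{\rm nc}$ be the sum of its non-compact simple ideals, and $e=\dim\fg_v^{-1}/\fm^{-1}$.
\begin{itemize}
\item[(a)] If $\fg_v=\fsp(2n,\RR)$ with $n\ge3$, or $\fg_v=\so^*(2n)$ with $n\ge5$, then $e\ge n-1$.
\item[(b)] If $\fg_v=\so(2,q)$ and $k=q-e>0$, then $\fm^{\rm nc}$ is a standard $\so(2,k)$, or it is $\su(1,k)$ and $k\le q/2$.
\item[(c)] In type $E_6$, either $\fm^{\rm nc}=\so^*(10)$ and $e=6$, or $e\ge8$. In type $E_7$, $e\ge11$.
\item[(d)] Suppose that $\fg_v=\su(a,b)$ and that $\fm$ is simple and irreducible on $\CC^{a+b}$. Then this representation is the standard one of $\fsp(2a,\RR)$ or $\so^*(2a)$, or the representation $\bigwedge^k$ of $\su(1,l)$ with $2\le k\le l-1$, or a spin or half-spin representation of $\so(2,l)$ with $l\ge5$.
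\end{itemize}
\end{theor}

Finally we recall Tits algebras \cite{Ti}. Let $V$ be an irreducible representation of $G^\ssc$ over $\overline F$, and let $K$ be the field of definition of its highest weight. Then $G^\ssc_K$ acts through a central simple $K$-algebra $A$ with $A\otimes_K\overline F=\operatorname{End}V$. We use three facts.
\begin{itemize}
\item The index of $A$ equals its exponent, because $K$ is a number field. It divides the order of the centre of $G^\ssc$.
\item If $L\subset G^\ssc_K$ is a reductive subgroup, the index of $A$ divides $\dim V^L$. Indeed the projector onto $V^L$ lies in $A$.
\item A group over a $p$-adic field whose Tits algebras are all split is quasi-split.
\end{itemize}

\section{From special subvarieties to transverse subdata}\label{sec:red}

In this section $\VV=\VV^\ad$. For a set $I$ of indices we write $\G_I$, $D_I$, $\Phi_I$, $\VV_I$ and $d_I$ for the corresponding group, domain, period map, variation and period dimension.

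Call a subdatum of $(\G_I,D_I)$ \emph{elementary} if either $I=\{i\}$ and it is strict, or $I=\{i,j\}$ and it is the graph of an isomorphism $(\G_i,D_i)\to(\G_j,D_j)$. For such a subdatum and any $g\in\G_I(\RR)^+$, the translate $gD_M$ projects injectively to $D_k$ for each $k\in I$. Below, $e$ is the codimension of the subdatum and $\varphi$ is a local lift of $\Phi_I$.

\subsection{Dimensions of intersections}

\begin{lem}\label{generic}
Let $(\MM,D_M)$ be elementary and $g\in\G_I(\RR)^+$. Let $Y\subset S$ be an irreducible subvariety, and let $s$ be a smooth point of $Y$ which is Hodge generic in $S$. Then every irreducible component $U$ of the germ of $Y\cap\varphi^{-1}(gD_M)$ at $s$ has codimension $e$ in $Y$ or is contracted by $\varphi$.
\end{lem}

\begin{proof}
The codimension is at most $e$. Suppose that it is smaller. Then $U$ lies in an irreducible subvariety $Y'$ whose monodromy group for $\VV_I$ is not $\G_I$. Indeed, either $Y$ itself has this property, or we apply Theorem~\ref{as} to its smooth locus. Since $Y'$ contains $s$, this monodromy group is normal in $\G_I$. So $\Phi_k$ is constant on $Y'$ for some $k\in I$. As $gD_M\to D_k$ is injective, $\varphi$ is constant on $U$.
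\end{proof}

\begin{prop}\label{open}
There is a dense Zariski open set $S^\circ\subset S$, on which every $\Phi_I$ has constant rank, with the following property. If $(\MM,D_M)$ is elementary, $g\in\G_I(\RR)^+$, $s\in S^\circ$ and $\varphi(s)\in gD_M$, then
\[
\codim_s\varphi^{-1}(gD_M)=\min(e,d_I).
\]
\end{prop}

\begin{proof}
Shrink $S$ so that the ranks are constant. The inequality $\le$ is clear. There are finitely many subdomains up to translation, so we may fix $D_M$.

Let $\mathcal F\to S^\an$ be a fundamental set on which the lifted period map is definable in $\RR_{\an,\exp}$, as in \cite[\S6.1.1]{BKU}. The set $B\subset\mathcal F$ of points where the inequality is strict for some $g$ is definable. By Lemma~\ref{generic}, its image in $S$ lies in the Hodge locus.

Decompose $B$ into finitely many connected real analytic cells \cite{DM}. By Baire's theorem and analytic continuation, each cell maps into a single strict special subvariety. We remove these finitely many subvarieties from $S$.
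\end{proof}

\begin{prop}\label{dense}
Let $(\MM,D_M)$ be elementary.
\begin{itemize}
\item[(a)] If $e\le d_I$, then $(\MM,D_M)$ is transverse and $\HL$ is analytically dense.
\item[(b)] If $e<d_I$, then $\HL_\fpos$ is analytically dense.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Omega\subset S^\circ$ be a small ball and $s\in\Omega$ a Hodge generic point. Choose $g_0\in\G_I(\RR)^+$ with $\varphi(s)\in g_0D_M$. By Proposition~\ref{open}, $\varphi^{-1}(g_0D_M)$ has codimension $e$ at $s$. On a general slice of dimension $e$, the point $s$ is thus an isolated common zero of $e$ holomorphic functions. Such a zero persists under small perturbations. Hence, for $g$ close to $g_0$, the set $\varphi^{-1}(gD_M)$ contains a point $s'$ close to $s$. Since $\G_I(\QQ)$ is dense in $\G_I(\RR)$, we may take $g$ rational, and then $s'\in\HL$.

The set $\{(s',g):\varphi(s')\in gD_M\}$ is a manifold, because $\G_I(\RR)^+$ acts transitively on $D_I$. Its image in $\G_I(\RR)^+$ has non-empty interior. By Sard's theorem, $\varphi$ meets some $gD_M$ transversally at some point. The image of $d\varphi$ is an abelian subalgebra of $\fg^{-1}$, by Griffiths transversality and flatness. Translating by $g^{-1}$ shows that the subdatum is transverse. This proves (a).

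Now let $e<d_I$. For any index $k$, apply Lemma~\ref{generic} to the component $Y_k$ through $s$ of the fibre of $\Phi_k$. We obtain
\[
\dim_s\big(Y_k\cap\varphi^{-1}(g_0D_M)\big)\le\max(\dim Y_k-e,\ \dim S-d_I)<\dim S-e.
\]
By upper semicontinuity of fibre dimension, the same strict bound holds for $(s',g)$ close to $(s,g_0)$ and the fibre of $\Phi_k$ through $s'$. On the other hand, every component of $\varphi^{-1}(gD_M)$ at $s'$ has dimension at least $\dim S-e$. So no $\Phi_k$ is constant on such a component. For rational $g$ the component lies in a strict special subvariety, and therefore $s'\in\HL_\fpos$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}, assuming Theorem~\ref{group}}
Clearly (a) implies (b).

If (A) fails, Theorem~\ref{group}(b) gives an elementary subdatum with $e<d_I$. If (B) fails, the graph of an isomorphism is one. So (b) implies (c) by Proposition~\ref{dense}(b).

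Assume (c). We first show that $\HL_\fpos$ does not meet $S^\circ$. Suppose that $Z$ is a strict special subvariety, factorwise of positive period dimension, with a smooth point $s\in S^\circ$. By the lemma of Goursat and Ribet, the generic Mumford--Tate group of $Z$ projects onto a strict subgroup of some $\G_i$, or onto the graph of an isomorphism in some $\G_i\times\G_j$. So near $s$ we have $Z\subset\varphi^{-1}(D_M)$ for an elementary subdatum.

Suppose $e\ge d_I$. Then $\varphi^{-1}(D_M)$ has codimension $d_I$ at $s$. It is a union of fibres of a map of constant rank $d_I$, so near $s$ it is a single fibre. This is impossible, as $\Phi_I$ is not constant on $Z$. Hence $e<d_I$, and the subdatum is transverse by Proposition~\ref{dense}(a). If $I=\{i\}$, Theorem~\ref{group}(a) contradicts (A). If $I=\{i,j\}$, the graph can satisfy \eqref{high} only in level $1$, and $e=\dim D_i$. This contradicts (B).

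Now let $Z$ be an irreducible component of the Zariski closure of $\HL_\fpos$. It is factorwise of positive period dimension. Suppose that it is Hodge generic. By Lemma~\ref{adj}, the restriction of $\VV$ to the smooth locus of $Z$ has the same data $(\G_i,D_i)$. Its period dimensions are no larger, so it satisfies (c). But its Hodge locus factorwise of positive period dimension is Zariski dense, contrary to what we just proved.

So $Z$ lies in a strict special subvariety. That subvariety is contained in $\HL_\fpos$, hence equals $Z$. This proves (a). \qed

\section{The lower bound}\label{sec:low}

We prove Theorem~\ref{group}(a). Let $(\MM,D_M)$ be transverse.

\subsection{Reduction to subgroups over $F$}
View $\fg$ as a Lie algebra over $F$. Suppose first that $F\fm=\fg$. Then $\fm_\CC$ surjects onto each simple factor of $\fg\otimes_\QQ\CC$. It is therefore a product of diagonals, indexed by a Galois-stable partition of the embeddings of $F$. This partition comes from a subfield $F'\subsetneq F$, and $\fm$ is an $F'$-form of $\fg$. By \eqref{high} the level is $1$. The datum descends to $F'$ and the codimension is $(1-1/[F:F'])\dim D\ge c(\G,D)$.

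Otherwise $F\fm$ is the Lie algebra of a strict connected reductive subgroup $M\subset G$, whose real forms are the projections of $\MM_\RR$. Replacing $\MM$ by $\Res_{F/\QQ}M$ preserves transversality and does not increase the codimension. The codimension is now $\sum_ve_v$, where
\[
e_v=\dim\fg_v^{-1}/\fm_v^{-1}.
\]
By \eqref{gen} and \eqref{high}, $e_v\ge1$ at each active place.

No place has level at least $3$. This is \cite[Proposition 7.5]{BKU}; here is a short proof. The orthogonal complement $\fq$ of $\fm_v$ for the Killing form is an $\fm_v$-stable complement, concentrated in degrees $-1,0,1$. For $k\ge3$, the space $[\fg_v^k,\fq]$ lies in $\fq$ and in degrees at least $2$, so it vanishes. But the centraliser of $\fq$ in $\fm_v$ is a strict ideal of $\fg_v$, hence is zero.

It remains to prove that $\sum_v e_v\ge c_0$. By a \emph{factor} of $M$ we mean a simple factor over $\overline F$. A factor which is the only one of its type is defined over $F$.

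\subsection{Places of level two}\label{leveltwo}
Let $v$ have level $2$. Let $\fs_v$ be the real form of $\fg_v^{-2}\oplus[\fg_v^{-2},\fg_v^2]\oplus\fg_v^2$. It is an ideal of the even part of $\fg_v$, and it lies in $\fm_v$.

\begin{lem}\label{local}
The space $\fm_v^\odd$ is a non-zero $\fs_v$-submodule of $\fg_v^\odd$, of real codimension $2e_v>0$. If $v$ is of contact type, then $M$ has a factor $M'$ such that
\[
e_v=2\big(h^\vee(G)-h^\vee(M')\big)\le h^\vee(G)-2,
\]
where $h^\vee$ is the dual Coxeter number.
\end{lem}

\begin{proof}
The projection $\fa_v$ of $\fa$ is abelian, and $\fa_v+\fm_v^{-1}=\fg_v^{-1}$. By \eqref{gen}, $[\fg_v^{-1},\fg_v^{-1}]=\fg_v^{-2}\ne0$. So $\fm_v^{-1}\ne0$.

In the contact case $\fg_v^{-2}$ is a line, and the bracket is a symplectic form on $\fg_v^{-1}$, which has dimension $2h^\vee(G)-4$. Hence $e_v\le\dim\fa_v\le h^\vee(G)-2$. The algebra $\fs_v=\su(2)$ lies in one simple ideal of $\fm_v$, and its complexification contains the grading element. This ideal is graded by the coroot of its own highest root, and the other ideals lie in degree $0$. So $\dim\fm_v^{-1}=2h^\vee(M')-4$.
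\end{proof}

A grading of level $2$ with $\fg_v^{-1}\neq0$ is given by one simple root with coefficient $2$ in the highest root, or by two simple roots with coefficient $1$. Running through the Dynkin diagrams gives the following list.
\begin{itemize}
\item Type $A$, with Hodge numbers $(a',b,a'')$.
\item Types $B$ and $D$, with Hodge numbers $(p,q,p)$, $p\ge2$; for $D_4$ this refers to a suitable $8$-dimensional representation. Here $\fs_v=\so(2p)$ if $p\geq3$. If $p=2$, the place is of contact type. In both cases $\fg_v^\odd$ is a sum of $q$ copies of the irreducible module $\RR^{2p}$.
\item Type $C$, with Hodge numbers $(p,2q,p)$. Here $\fs_v=\fsp(p)$, and $\fg_v^\odd$ is a sum of $q$ copies of the irreducible module $\mathbb H^p$.
\item The contact gradings of the exceptional algebras.
\item The gradings in the table below, with Bourbaki's numbering and up to diagram automorphisms.
\end{itemize}
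\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|l|l|c}
\text{type}&\text{nodes}&\fs_v&\fg_v^\odd&\dim_\RR\fg_v^\odd\\\hline
D_n,\ n\ge5&1,n&\su(n)&\bigwedge^2\CC^n\text{, complex type}&n(n-1)\\
F_4&4&\so(9)&\text{spin, real type}&16\\
E_6&1,6&\so(10)&\text{half-spin, complex type}&32\\
E_6&3&\su(6)&\bigwedge^3\CC^6\text{, quaternionic type}&40\\
E_7&6&\so(12)&\text{half-spin, quaternionic type}&64\\
E_7&2&\su(8)&\bigwedge^4\CC^8\text{, real type}&70\\
E_8&1&\so(16)&\text{half-spin, real type}&128
\end{array}
\]
The first row has Hodge numbers $(1,n-1,n-1,1)$. In every row $\fg_v^\odd$ is irreducible as a real $\fs_v$-module. By Lemma~\ref{local}, \emph{no grading in the table occurs when there is a transverse subdatum.}

\subsection{Case (O)}
The standard representation is real at each place. The grading element therefore has integral eigenvalues on it, since half-integral eigenvalues would make it quaternionic. So its Hodge numbers do have the form $(p_v,q_v,p_v)$, with $q_v\ge1$. We have $e_v\ge p_v$: this is trivial if $p_v=1$, and follows from Lemma~\ref{local} otherwise.

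From now on we are not in case (O). This has the following consequence.
\begin{equation}\label{noB}
\text{If $G$ has type $D_n$, $n\ge3$, then $M$ has no factor of type $B_{n-1}$.}
\end{equation}
Indeed, such a factor has non-zero invariants in exactly one irreducible representation of dimension $2n$, and they form a line. The highest weight of this representation is then defined over $F$, and its Tits algebra is split. This would put us in case (O).

\subsection{Case (Q)}
In type $C_n$, Theorem~\ref{ihara}(a) gives $e_v\ge n-1$ in level $1$, and Lemma~\ref{local} gives $e_v\ge2p$ in level $2$. This is the required bound.

\begin{lem}\label{Dn}
Let $G$ have type $D_n$, $n\ge4$, possibly trialitarian. If a standard representation has Hodge numbers $(p,q,p)$ at $v$, then $e_v\ge2p$.
\end{lem}

\begin{proof}
Suppose $e_v<2p$. We show that $M$ has a factor $B_{n-1}$, contradicting \eqref{noB}.

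For $p=1$ this is Theorem~\ref{ihara}(b). For $p\ge3$ we must have $\fm_v^\odd=\RR^{2p}\otimes U$ for a hyperplane $U\subset\RR^q$, and this subspace generates the ideal $\so(2p,q-1)$ of $\fm_v$. For $p=2$, Lemma~\ref{local} gives a factor with $h^\vee=2n-3$. The types with this dual Coxeter number are $B_{n-1}$, $A_{2n-4}$, $C_{2n-4}$, and $F_4$ if $n=6$. Only the first embeds in $\so(2n,\CC)$.
\end{proof}

For $D_n$ with $n\ge5$, the bound follows from Lemma~\ref{Dn}, Theorem~\ref{ihara}(a) and Section~\ref{leveltwo}.

Let $n=4$. Hodge numbers $(3,2,3)$ cannot occur for any of the three standard representations, since $e_v\geq6$ would force $\fm_v^\odd=0$. So every place of level $2$ is of contact type. This remark also applies to trialitarian groups. At such a place all three representations have Hodge numbers $(2,4,2)$, and $e_v\ge4$.

At a place of level $1$ we have $e_v\ge2$, and each representation contributes $2$ or $3$. If $e_v\ge3$ at all these places, we are done. Otherwise $\fm_v^{\rm nc}=\so(2,4)$ at some place, so $M$ has a factor $A_3$. This factor has non-zero invariants in exactly one standard representation $V$, whose highest weight is thus defined over $F$. At every place of level $1$ with $e_v=2$, the representation $V$ is the one with Hodge numbers $(1,6,1)$, and so contributes $2$. Hence $\sum_v e_v\ge c_0$.

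\subsection{Case (E)}
By the above, each active place has level $1$ or is of contact type. We use Lemma~\ref{local} and Dynkin's tables of simple subalgebras \cite{Dy}.

The dual Coxeter numbers of $G_2,F_4,E_7,E_8$ are $4,9,18,30$. Those of their strict simple subalgebras are at most $3,7,12,18$ respectively. So $e_v\ge2,4,12,24$ at a contact place. Among these types only $E_7$ has places of level $1$, where $e_v\ge11$.

Let $G$ have type $E_6$, so that $h^\vee(G)=12$. At a contact place $h^\vee(M')\ge7$. So $M'$ is $F_4$, $D_5$ or $B_4$, and $e_v$ is $6$, $8$ or $10$. If $M'=F_4$, then $M=M'$, and $r_1=0$ because $F_4$ has no grading of level $1$. Together with Theorem~\ref{ihara}(c), this proves the bound under $(*)$.

Each of $F_4$, $D_5$, $B_4$ has invariants of dimension $1$ or $2$ in the $27$-dimensional representations, whose Tits algebras have index $1$ or $3$. So the presence of such a factor implies $(*)$. If $(*)$ fails, there is therefore no contact place, and $e_v\ge8$ at each active place by Theorem~\ref{ihara}(c).

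Finally let $G$ be trialitarian. A factor of type $B_2$, $A_3$ or $B_3$ would have non-zero invariants in exactly one of the three standard representations. As the Galois group permutes these transitively, there is no such factor. By Theorem~\ref{ihara}(b), $e_v\ge4$ at a place of level $1$. If there is a contact place, then $h^\vee(M')\ge4$, which leaves only $M=M'=G_2$. Then $r_1=0$ and each $e_v$ equals $4$. Moreover $G_2$ fixes a line in each standard representation, so $(*)$ holds.

\subsection{Case (U)}
We start with a numerical lemma. Write $\pi_t=(N/t,\dots,N/t)$ for a divisor $t>1$ of $N$.

\begin{lem}\label{kappa}
Let $\lambda=\pi_t$, or let $\lambda=(j,N-j)$ with $m\mid j$ and $0<j<N$. Then $\kappa_v(\lambda)\ge\kappa_v(\lambda_0)$. If $m<N$ and $v$ has level $1$, then $\kappa_v(\lambda_0)\le\lceil a_vb_v/2\rceil$.
\end{lem}

\begin{proof}
We drop the index $v$. In level $2$, let $N'$ be the largest part of $\lambda$. Then $\kappa(\lambda)=a(N-N')$ if $N'\ge a$, and $\kappa(\lambda)=\infty$ otherwise. The largest part of $\lambda_0$ is at least $N'$, which proves the claim. Now suppose that the level is $1$.

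\emph{Two parts.} We show that $\kappa(j,N-j)$ is non-decreasing in $j$ for $j\le N/2$. The quantity to be minimised is $\alpha_1\beta_2+\alpha_2\beta_1$. Moving one unit from $\alpha_1$ to $\alpha_2$ changes it by $\beta_1-\beta_2$. Moving one unit from $\beta_1$ to $\beta_2$ changes it by $\alpha_1-\alpha_2$. If $\alpha_1>0$ and $\beta_1\le\beta_2$, make the first move. Otherwise $\beta_1>0$ and $\alpha_1\le\alpha_2$, and we make the second. This proves the monotonicity. Taking $(\alpha_1,\beta_1)=(\lfloor a/2\rfloor,\lceil b/2\rceil)$ then gives the last assertion of the lemma.

\emph{Equal parts, $N\ge3m$.} Merging parts does not increase $\kappa$. We can merge $\pi_t$ into $(j,N-j)$ with $N/3\le j\le N/2$, and the previous step applies.

\emph{Equal parts, $N\le2m$.} Here $\lambda_0=\pi_\ell$, and we may assume $t>\ell$ and $a\le b$. Put
\[
u(t)=ab-\kappa(\pi_t)=aN/t-\min\sum_j\alpha_j^2.
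\]
Then $u(t)\le aN/t-a$ and $u(t)\le ab/t$. If $a\le\ell$, then $u(\ell)=aN/\ell-a\ge u(t)$. If $a>\ell$, choosing the $\alpha_j$ as equal as possible gives $u(\ell)\ge ab/\ell-\ell/4$. Since $N\ge\ell^2$, we have $ab\ge(\ell+1)\ell^2/2$. Hence $u(\ell)\ge ab/(\ell+1)\ge u(t)$.
\end{proof}

Let $E$ be the centre of $\Delta$, a CM field. Let $V$ be the standard representation and $A=M_{N/m}(\Delta)$ its Tits algebra. In the exceptional case $(N,m)=(6,2)$ we have $\sum_v\kappa_v(\lambda_0)=4r\ge c_0$. So in every case it suffices, for a given $M$, to show $e_v\ge\kappa_v(\lambda_0)$ for all $v$. We do this except for one subgroup, whose codimension is exactly $c_0$.

\emph{Suppose that $V$ is reducible under $M$.} The centraliser of $M$ in $A$ is a semisimple algebra larger than $E$. It contains a non-trivial idempotent or a non-trivial field extension of $E$. So $M$ preserves a decomposition of $V$ whose dimensions form a partition $\lambda$ as in Lemma~\ref{kappa}. At each place this decomposition is compatible with the grading. In level $2$, \eqref{high} forces the two extreme graded pieces of $V$ to lie in a single summand. Thus $e_v\ge\kappa_v(\lambda)\ge\kappa_v(\lambda_0)$.

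\emph{Suppose that $M$ is a form of $\mathrm{PSp}(V)$.} Write $N=2a$. Then $m\le2$, and $a\ge3$ by \eqref{noB}. At a place of level $2$, \eqref{high} forces the Hodge numbers to be $(1,N-2,1)$, and $e_v=N-2\ge2m=\kappa_v(\lambda_0)$. At a place of level $1$ the Hodge numbers are $(a,a)$, and $e_v=a(a-1)/2$. Here $\kappa_v(\lambda_0)$ is $a$ if $m=1$, and $2a-2$ if $m=2$. So $e_v\ge\kappa_v(\lambda_0)$ unless $(N,m)=(6,2)$. In that case we are in the exception of (U), and $\sum_v e_v=3r_1+4r_2=c_0$.

\emph{Suppose that $M$ is irreducible on $V$ and is not of this form.} An irreducible subalgebra of $\mathfrak{sl}(V)$ which contains a nilpotent element of rank one is $\mathfrak{sl}(V)$ or $\fsp(V)$ \cite[Theorem 1.4]{Ka}. By \eqref{high}, every active place $v$ therefore has level $1$. As $V$ has only two graded pieces, exactly one factor of $M$ is non-trivially graded at $v$. Write $V=V'\otimes V''$, where this factor acts on $V'$ and the others act on $V''$, and put $t=\dim V''$.

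If $t>1$, then $t$ divides $a_v$ and $b_v$, and $\dim\fm_v^{-1}\le a_vb_v/t^2$. Hence
\[
e_v\ge a_vb_v-a_vb_v/t\ge\kappa_v(\pi_t)\ge\kappa_v(\lambda_0).
\]
If $t=1$, then $M$ is simple and $A$ is a Tits algebra of $M_E$. The centre of $M^\ssc$ has order at most $\operatorname{rk}M+1<N$, so $m<N$. In each non-symplectic case of Theorem~\ref{ihara}(d) we have $\dim\fm_v^{-1}\le a_vb_v/2$. Indeed this dimension is $a_v(a_v-1)/2$ with $a_v=b_v$; or $l$ with $a_v,b_v\ge l\ge3$; or $l\geq5$ with $a_v=b_v=2^{\lfloor(l-1)/2\rfloor}$. So $e_v\ge\lceil a_vb_v/2\rceil\ge\kappa_v(\lambda_0)$.

This completes the proof of Theorem~\ref{group}(a). \qed

\section{Construction of subdata}\label{sec:con}

We prove Theorem~\ref{group}(b). A descent to $F'$ gives a subdatum of codimension $(1-1/[F:F'])\dim D$. So we must construct a subdatum of codimension $c_0$ whenever $c_0$ is finite. This requires a single subgroup over $F$ which is in the best position at all real places at once. Fix $x=(x_v)\in D$.

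\subsection{Stabilisers of lines}
Consider cases (O) and (Q), and case (U) with $m<N$ apart from its exception. The group $G$ comes from a form on a free module $\Delta^n$, where $\Delta$ is $F$, the quaternion algebra, or the division algebra of (U). A free submodule of rank one of $(\Delta\otimes_F F_v)^n$ corresponds to a subspace $L_v$ of the standard representation, of dimension $1$, $2$ or $m$ respectively.

At each real place choose $L_v$ non-degenerate and graded, as follows.
\begin{itemize}
\item If there are three Hodge numbers, take $L_v$ in the middle piece. In case (U) this is possible because $\kappa_v(\lambda_0)<\infty$ means $b_v\ge m$.
\item In case (Q) with Hodge numbers $(n,n)$, take $L_v$ with Hodge numbers $(1,1)$.
\item In case (U) in level $1$, take $L_v$ with Hodge numbers $(\alpha_1,\beta_1)$ realising $\kappa_v(\lambda_0)$.
\item At an inactive place, take any $L_v$.
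\end{itemize}
Then $x_v$ stabilises $L_v$. The codimension of its orbit under the stabiliser of $L_v$ is the contribution of $v$ to $c_0$.

The orbit of $L_v$ under $G(F_v)^+$ is open among the free submodules of rank one, and $\Delta^n$ is dense in $\Delta^n\otimes_\QQ\RR$. So there are a free submodule $L\subset\Delta^n$ of rank one and $g\in\G(\RR)^+$ with $L\otimes_F F_v=g_vL_v$ for all $v$. The identity component of the stabiliser of $L$, with the point $gx$, gives a subdatum of codimension $c_0$.

\subsection{Inner twists}
For the remaining cases we use Galois cohomology. Write $G$ as the twist of a quasi-split adjoint group $G^*$ by a class $\xi\in H^1(F,G^*)$. Let $Z$ be the centre of the simply connected cover of $G^*$, and let $\delta$ be the boundary map to $H^2(\,\cdot\,,Z)$. Call a finite place \emph{bad} if $\xi_v\neq1$, that is, if $G$ is not quasi-split at $v$. There are finitely many bad places.

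The map $\delta$ is injective at each finite place, and adjoint groups satisfy the Hasse principle \cite[Theorems 6.4 and 6.22]{PR}. Therefore:
\begin{itemize}
\item[(H)] A class $\eta\in H^1(F,G^*)$ equals $\xi$ if $\eta_v=\xi_v$ at all real places and $\delta\eta_v=\delta\xi_v$ at all finite places.
\end{itemize}
We shall produce subgroups through which a $\G(\RR)$-conjugate of $x$ factors. This is enough: $\G(\QQ)$ meets every component of $\G(\RR)$, so a rational conjugation brings that point into $D$.

\subsection{Subgroups of maximal rank}
Let $R$ be the root system of $G$, with Weyl group $W$. Each $x_v$ determines a $W$-orbit of coweights.

\begin{lem}\label{torus}
Let $\rho\colon\operatorname{Gal}(\overline F/F)\to\operatorname{Aut}(R)$ be a continuous homomorphism lifting the action on the Dynkin diagram. Suppose that complex conjugations map to $-1$, and that the decomposition groups of the bad places fix no non-zero vector. For each real $v$ choose any coweight $\mu_v$ in the orbit of $x_v$. Then $G$ has a maximal torus with Galois action $\rho$ such that, for every real $v$, the cocharacter $\mu_v$ defines a $G(F_v)$-conjugate of $x_v$.
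\end{lem}

\begin{proof}
By Gille \cite{Gi} and Raghunathan \cite{Ra}, any such lift $\rho$ is the Galois action on the roots of some maximal torus $T\subset G^*$. Let $T^\ssc$ be its preimage in the simply connected cover.

Let $v$ be real. Choose a compact maximal torus $T_v\subset G_{F_v}$ through which $x_v$ factors. After composing the inner twisting with an inner automorphism over $\CC$, we may assume that it carries $T_v$ to $T$ and the cocharacter of $x_v$ to $\mu_v$. Complex conjugation acts by $-1$ on the characters of both tori. So the corresponding cocycle centralises $T$, and defines a class $\eta_v\in H^1(F_v,T)$ mapping to $\xi_v$.

The image of $\delta\xi$ in $H^2(F,T^\ssc)$ is locally trivial. At real places this holds because $\xi_v$ comes from $T$. At bad places $T$ is anisotropic, so $H^2(F_v,T^\ssc)=0$ by local duality. At the other places $\xi_v=1$. A torus which is anisotropic at some place satisfies the Hasse principle for $H^2$ \cite[Proposition 6.12]{PR}. Hence $\delta\xi=\delta\eta$ for some $\eta\in H^1(F,T)$.

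At a real place, $\eta$ differs from $\eta_v$ by a class coming from $H^1(F_v,T^\ssc)$. The map from $H^1(F,T^\ssc)$ to the product of these groups is surjective \cite[Proposition 6.17]{PR}. So we may assume that $\eta$ has real components $\eta_v$. By (H), $\eta$ maps to $\xi$. Twisting by $\eta$ does not change $T$, and gives the required torus of $G$.
\end{proof}

If $\Psi\subsetneq R$ is a closed root subsystem stable under $\rho$, we obtain a subdatum of codimension
\begin{equation}\label{count}
\sum_v\#\{\gamma\in R\setminus\Psi:\langle\gamma,\mu_v\rangle>0\}.
\end{equation}
We use the following subsystems. The last two columns give the contribution of one place to \eqref{count}.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|l|c|c}
G&\Psi&\text{level }1&\text{level }2\\\hline
A_{N-1},\ m=N&\{\epsilon_i-\epsilon_j:i\ne j,\ i\equiv j\bmod\ell\}&\kappa_v(\lambda_0)&\kappa_v(\lambda_0)\\
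\text{trialitarian},\ r_2=0&4A_1&4&\\
G_2&A_2&&2\\
F_4&B_4&&4\\
E_6\text{ with }(*)&D_5&6&8\\
E_6\text{ without }(*)&A_5+A_1&8&\\
E_7&E_6&11&12\\
E_8&E_7&&24
\end{array}
\]

\emph{Choice of the $\mu_v$.} In type $A$, permute the coordinates of $\mu_v$ so as to realise the minimum $\kappa_v(\lambda_0)$. At a contact place take the coroot of a long root of $\Psi$; the contribution is $2(h^\vee(R)-h^\vee(\Psi))$.

For $D_4$, let $\Psi$ be generated by the highest root and the three outer simple roots, and take $\mu_v$ dominant. Then two of the six roots of degree $1$ lie in $\Psi$.

For $E_6$ and $E_7$ in level $1$, the orbit of $\mu_v$ is the set of weights of a minuscule representation. The branching rules $27=16+10+1$, $27=15+6+6$ and $56=27+27+1+1$ let us choose $\mu_v$ projecting to a half-spin weight of $D_5$, a weight of a $15$-dimensional representation of $A_5$, or a minuscule weight of $E_6$. Then $\Psi$ contains $10$ of $16$, $8$ of $16$, or $16$ of $27$ roots of degree $1$.

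\emph{Choice of $\rho$.} For $G_2$, $F_4$, $E_7$ and $E_8$, take a quadratic character with values in $\{\pm1\}\subset W$ which is non-trivial at all real and bad places.

In the trialitarian case, multiply such a character by the action through diagram automorphisms. The latter is trivial at real places. At each bad place choose the quadratic character different from the sign character of the diagram action. The image of the decomposition group then contains $-1$.

In types $A$ and $E_6$, the diagram action is given by the quadratic character $\varepsilon$ of a CM extension of $F$. For $E_6$ with $(*)$ there are no bad places, and we take $\rho=\varepsilon$. In the two other cases let $w\in W$ be the cycle $(1\,2\cdots N)$, or a Coxeter element of $A_5+A_1$. It preserves $\Psi$ and fixes no non-zero vector. Cyclic extensions with prescribed local degrees exist \cite[Chapter X]{AT}. So there is a character $\chi$ with values in $\langle w\rangle$ which is surjective at the bad places where $\varepsilon$ is trivial, and trivial at the other bad places and at the real places. We take $\rho=\varepsilon\chi$.

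\subsection{Fixed groups of diagram automorphisms}
Three cases remain:
\begin{itemize}
\item $G$ trialitarian, with $r_1=0$ and $(*)$;
\item $G$ of type $E_6$, with $r_1=0$ and $(*)$;
\item the exception in (U).
\end{itemize}
Let $M^*\subset G^*$ be the fixed group of the pinned diagram automorphisms. It is the split group $G_2$, $F_4$ or $\mathrm{PSp}_6$, and it is its own normaliser.

In each case the dominant coweight of $x_v$ is invariant under the diagram automorphisms. So the circle defined by $x_v$ lies in a subgroup of the compact form which is conjugate to $M^*$ over $\CC$. This subgroup is stable under the Cartan involution of $x_v$. It therefore gives a real subgroup $M_v\subset G_{F_v}$ through which $x_v$ factors. Since $M^*$ is its own normaliser, the pair $(G_{F_v},M_v)$ is the twist of $(G^*,M^*)$ by a class $\eta_v\in H^1(F_v,M^*)$ mapping to $\xi_v$.

In the first two cases, choose $\eta\in H^1(F,M^*)$ with these real components \cite[Proposition 6.17]{PR}. It is trivial at the finite places because $M^*$ is simply connected. By $(*)$ and (H), it maps to $\xi$.

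In the third case, $Z$ is the product of $\mu_2$ and a group of order $3$. The component of $\delta\xi$ in the second factor vanishes over the quadratic extension $E$, because $m=2$. Hence it vanishes over $F$. So $\delta\xi$ is the class of a quaternion algebra over $F$, and its real components are the $\delta\eta_v$. Choose a hermitian form of rank $3$ over this algebra, with the signatures prescribed by the $\eta_v$ at the ramified real places. It defines $\eta\in H^1(F,M^*)$, which maps to $\xi$ by (H).

Twisting $M^*$ by $\eta$ gives a subgroup of $G$ which is conjugate to $M_v$ at each real place. The codimensions are $4r$, $6r$ and $3r_1+4r_2$ respectively. This completes the proofs of Theorem~\ref{group} and Theorem~\ref{main}. \qed

\section{Proofs of the corollaries}\label{sec:cor}

\subsection{Proof of Corollary~\ref{tri}}
The statements about $\HL_\pos$ are contained in Theorem~\ref{main}. The generic datum of a strict typical special subvariety has codimension at most $d$, by the definition of typicality \cite[Definition 2.2]{BKU}. It is then transverse by Proposition~\ref{dense}(a), so $c\le d$ by Theorem~\ref{group}(a). This proves (a). The density in (b) follows from Theorem~\ref{group}(b) and Proposition~\ref{dense}(a). \qed

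\subsection{Proof of Corollary~\ref{two}}
Condition (B) is empty. The threshold is infinite, except possibly in case (i) when all active places are of contact type. There, the image of the differential of the period map projects to an isotropic subspace of each $\fg_v^{-1}$. So $d_i\le(h^\vee(G)-2)r$. This is $2r$ for $G_2$ and $4r$ for $D_4$, and (A) holds. \qed

\subsection{Proof of Corollary~\ref{planes}}
Let $J$ be the Jacobian ring of $f$. It is Gorenstein, with socle in degree $15t-6$. The covering group splits $\VV_\CC$ into four eigenspaces $V_k$, $1\le k\le4$, each of rank $N=25t^2-15t+3$. The Hodge pieces of $V_k$ are $J_{kt-3}$, $J_{(k+5)t-3}$ and $J_{(k+10)t-3}$. The extreme ones have dimensions $\binom{kt-1}2$ and $\binom{(5-k)t-1}2$. For $k=1,2$ the signature is thus $(s_k,N-s_k)$, where
\[
s_1=\tfrac12(17t^2-15t+4),\qquad s_2=\tfrac12(13t^2-15t+4).
\]
These numbers are distinct and less than $N/2$.

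By Macaulay duality, multiplication embeds $J_{5t}$ into $\operatorname{Hom}(J_{4t-3},J_{9t-3})$. So the period dimension is $d=\dim J_{5t}=\binom{5t+2}2-9$.

In particular the monodromy is infinite. By Carlson and Toledo \cite{CT}, it is then Zariski dense in the projective unitary group of each $V_k$. The two real groups for $k=1,2$ are not isomorphic. Hence $\HH^\ad$ is the restriction of scalars from $\QQ(\sqrt5)$ of a projective unitary group with $m=1$, and the datum does not descend. Case (U) gives $c=s_1+s_2=15t^2-15t+4$. Therefore
\[
c-d=\tfrac12(5t^2-45t+24),
\]
which is negative for $1\le t\le8$ and positive for $t\ge9$. Theorem~\ref{main} concludes the proof. \qed

\begin{thebibliography}{99}

\bibitem{An} Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. 82 (1992).

\bibitem{AT} E.~Artin and J.~Tate, \emph{Class field theory}, Benjamin, 1968.

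\bibitem{BT} B.~Bakker and J.~Tsimerman, \emph{The Ax--Schanuel conjecture for variations of Hodge structures}, Invent. Math. 217 (2019).

\bibitem{BKU} G.~Baldi, B.~Klingler and E.~Ullmo, \emph{On the distribution of the Hodge locus}, Invent. Math. 235 (2024); arXiv:2107.08838.

\bibitem{BO} J.~Berndt and C.~Olmos, \emph{The index conjecture for symmetric spaces}, J. Reine Angew. Math. 772 (2021).

\bibitem{CT} J.~Carlson and D.~Toledo, \emph{Discriminant complements and kernels of monodromy representations}, Duke Math. J. 97 (1999).

\bibitem{CDK} E.~Cattani, P.~Deligne and A.~Kaplan, \emph{On the locus of Hodge classes}, J. Amer. Math. Soc. 8 (1995).

\bibitem{Chai} C.-L.~Chai, \emph{Density of members with extra Hodge cycles in a family of Hodge structures}, Asian J. Math. 2 (1998).

\bibitem{DM} L.~van den Dries and C.~Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. 85 (1994).

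\bibitem{Dy} E.~Dynkin, \emph{Semisimple subalgebras of semisimple Lie algebras}, Mat. Sbornik 30 (1952).

\bibitem{ES} S.~Eterovi\'c and T.~Scanlon, \emph{Likely intersections}, arXiv:2211.10592.

\bibitem{Gi} P.~Gille, \emph{Type des tores maximaux des groupes semi-simples}, J. Ramanujan Math. Soc. 19 (2004).

\bibitem{Ih} S.~Ihara, \emph{Holomorphic imbeddings of symmetric domains}, J. Math. Soc. Japan 19 (1967).

\bibitem{Ka} N.~Katz, \emph{Exponential sums and differential equations}, Ann. of Math. Studies 124, 1990.

\bibitem{Kh1} N.~Khelifa, \emph{Global variations of Hodge structures of maximal dimension}, arXiv:2412.07053.

\bibitem{Kh2} N.~Khelifa, \emph{On the distribution of mixed Hodge loci}, arXiv:2603.20272.

\bibitem{KU} N.~Khelifa and D.~Urbanik, \emph{Existence and density of typical Hodge loci}, arXiv:2303.16179.

\bibitem{KO} B.~Klingler and A.~Otwinowska, \emph{On the closure of the Hodge locus of positive period dimension}, Invent. Math. 225 (2021).

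\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic groups and number theory}, Academic Press, 1994.

\bibitem{PrR} G.~Prasad and A.~Rapinchuk, \emph{Local-global principles for embedding of fields with involution into simple algebras with involution}, Comment. Math. Helv. 85 (2010).

\bibitem{Ra} M.~S.~Raghunathan, \emph{Tori in quasi-split groups}, J. Ramanujan Math. Soc. 19 (2004).

\bibitem{Sa} I.~Satake, \emph{Holomorphic imbeddings of symmetric domains into a Siegel space}, Amer. J. Math. 87 (1965).

\bibitem{Ti} J.~Tits, \emph{Repr\'esentations lin\'eaires irr\'eductibles d'un groupe r\'eductif sur un corps quelconque}, J. Reine Angew. Math. 247 (1971).

\end{thebibliography}

\end{document}
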